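\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=3.3cm,right=3.3cm]{geometry}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Ex}[Theo]{Example}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}

\title[A short proof of the Brenner-Caminata theorem]{A short proof of the Brenner-Caminata theorem on generalized Hilbert-Kunz functions}
\author{Claude}
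\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brenner and Caminata showed that the generalized Hilbert-Kunz function of a graded module over a two-dimensional normal standard graded domain is a rational multiple of $q^2$ plus a bounded function, and that this function is eventually periodic when the ground field is $\overline{\mathbb{F}}_p$. We prove their theorem, with its formula for the multiplicity, directly from Riemann-Roch, Serre duality and the ordinary Harder-Narasimhan filtration.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $K$ of characteristic $p>0$, a two-dimensional normal standard graded $K$-domain $R$, and a finitely generated graded $R$-module $M$. For $q=p^e$, raising the entries of a presentation matrix of $M$ to the $q$-th power gives a presentation of the Frobenius pull-back $F^{e*}M$. The \emph{generalized Hilbert-Kunz function} and \emph{multiplicity} of $M$ are
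\begin{equation*}
gHK(M,q)=l_R\big(H^0_{R_+}(F^{e*}M)\big)\qquad\text{and}\qquad e_{gHK}(M)=\lim_{e\to\infty}\frac{gHK(M,q)}{q^2}.
\end{equation*}
They go back to Epstein and Yao \cite{EY17} and to Dao and Smirnov \cite{DS20}. For $M=R/I$ of finite length they are the classical invariants. In that case the multiplicity was computed by Brenner \cite{Bre06}, and independently by Trivedi \cite{Tri05} for $I=R_+$.

Brenner and Caminata \cite[Theorem 3.2]{BC18} proved that
\begin{equation*}
gHK(M,q)=e_{gHK}(M)q^2+\gamma(q),
\end{equation*}
where $e_{gHK}(M)$ is a rational number given by Hilbert-Kunz slopes of bundles on $\Proj R$, and $\gamma$ is bounded, and eventually periodic if $K=\overline{\mathbb{F}}_p$. They reduce this to a theorem of Brenner on short exact sequences of bundles, whose proof occupies Sections 2--5 of \cite{Bre07}. That proof starts from Langer's theorem on strong Harder-Narasimhan filtrations \cite[Theorem 2.7]{Lan04}. It then sums the Riemann-Roch formula between rounded multiples of $q$, inducts along the filtration, and controls the remainder by the boundedness of families of semistable sheaves. For ideals, Vraciu \cite{Vra16} found a different reduction, to classical Hilbert-Kunz functions, after which \cite{Bre07} is again needed.

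In this paper we prove the full statement (Theorem \ref{main}) without using any of these results. There are two ideas.

The first is to work with direct summands instead of filtrations. The number of summands of $F^{e*}\cE$ cannot exceed the rank, so from some point on the summands stay indecomposable. Indecomposable bundles have bounded instability, while Frobenius multiplies instability by at least $p$. So these summands are strongly semistable. This replaces both Langer's theorem and the induction along the filtration.

The second is to attach to each bundle a single integer $c(\cE)$, such that $gHK(M,q)$ is an alternating sum of three values of $c$. After subtracting an explicit quadratic polynomial in the degree, $c$ becomes invariant under twisting. We can then twist every summand into one fixed interval of slopes, and no Riemann-Roch sum has to be evaluated.

Several ingredients are known, although we prove them here. Lemma \ref{indec} is classical and goes back in substance to Atiyah \cite{Ati57}. Lemma \ref{finite} is the classical count of Weil's matrix divisors. The statement of Proposition \ref{split} is known as a consequence of Langer's theorem, see \cite{BP04} and \cite[Corollary 5.2]{Lan05}; we have not found the direct argument in the literature. The cokernel in Lemma \ref{length} is the one used in \cite{BC18}, and its two cohomological descriptions are noted in \cite[Section 5]{Bre07}. The pigeonhole argument for periodicity is that of Lange and Stuhler \cite{LS77} and of \cite{Bre07}. Finally, $c(\cE)$ is the second Hilbert coefficient of $\bigoplus_mH^0(\cE(m))$, and Monsky \cite{Mon11} uses the Hilbert series of this module in a related way on nodal cubics.

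\section{Indecomposable bundles}

Let $Y$ be a smooth connected projective curve of genus $g$ over $K$, with canonical sheaf $\omega$. A \emph{bundle} is a locally free sheaf of finite rank, and the slope of a non-zero bundle is $\mu(\cE)=\deg\cE/\rk\cE$. Besides Riemann-Roch and Serre duality we use the following textbook facts; for semistability see \cite[Sections 1.2, 1.3 and 1.6]{HL10}.
\begin{itemize}
\item A non-zero bundle $\cE$ has a unique Harder-Narasimhan filtration, whose quotients are semistable with slopes decreasing strictly from $\mu_{\max}(\cE)$ to $\mu_{\min}(\cE)$. Non-zero subsheaves of $\cE$ have slope at most $\mu_{\max}(\cE)$, and $\Hom(\cE,\cE')=0$ if $\mu_{\min}(\cE)>\mu_{\max}(\cE')$.
\item If $\cV$ is semistable, then $H^0(\cV)=0$ for $\mu(\cV)<0$, and $H^1(\cV)=0$ for $\mu(\cV)>2g-2$. A direct sum of semistable bundles of equal slope is semistable.
\item The absolute Frobenius $F\colon Y\to Y$ is flat, and $F^*$ preserves ranks and multiplies degrees by $p$.
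\end{itemize}
A bundle $\cV$ is \emph{strongly semistable} if $F^{e*}\cV$ is semistable for all $e\geq0$.

\begin{Lemma}\label{indec}
If $\cV$ is an indecomposable bundle of rank $r$, then $\mu_{\max}(\cV)-\mu(\cV)\leq 2gr$.
\end{Lemma}

\begin{proof}
Let $0=\cE_0\subset\dots\subset\cE_t=\cV$ be the Harder-Narasimhan filtration, with slopes $\mu_1>\dots>\mu_t$. For $0<k<t$ the subbundle $\cE_k$ is not a direct summand, so by Serre duality
\begin{equation*}
0\neq\Ext^1(\cV/\cE_k,\cE_k)^\vee=\Hom\big(\cE_k,(\cV/\cE_k)\otimes\omega\big).
\end{equation*}
Hence $\mu_k\leq\mu_{k+1}+2g-2$. Adding these inequalities gives $\mu_1-\mu(\cV)\leq\mu_1-\mu_t\leq2gr$.
\end{proof}

\begin{Prop}\label{split}
For every bundle $\cE$ there are an integer $e_0\geq0$ and a decomposition
\begin{equation}\label{decomposition}
F^{e_0*}\cE=\cV_1\oplus\dots\oplus\cV_s
\end{equation}
into non-zero strongly semistable bundles.
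\end{Prop}

\begin{proof}
Among all decompositions of all Frobenius pull-backs of $\cE$ into non-zero summands, choose one with the largest number $s$ of summands. This is possible because $s\leq\rk\cE$. By maximality, every Frobenius pull-back of every $\cV_j$ is indecomposable.

Let $\cV$ be such a pull-back, of rank $r$, and let $\cW\subseteq\cV$ be a non-zero subsheaf. Since $F^{e*}\cW\subseteq F^{e*}\cV$, Lemma \ref{indec} gives
\begin{equation*}
p^e\big(\mu(\cW)-\mu(\cV)\big)\leq2gr\qquad\text{for all }e\geq0.
\end{equation*}
Thus $\mu(\cW)\leq\mu(\cV)$, and $\cV$ is semistable.
\end{proof}

\section{The Hilbert-Kunz slope}

Following Brenner, the \emph{Hilbert-Kunz slope} of a bundle $\cE$ is $\mu_{HK}(\cE)=q^{-2}\sum_kr_k\mu_k^2$, where $r_k$ and $\mu_k$ are the ranks and slopes of the Harder-Narasimhan quotients of $F^{e*}\cE$, and $q=p^e$ is large. For $e\geq e_0$ these quotients arise by pulling back a decomposition \eqref{decomposition} and collecting the summands of equal slope. So the definition does not depend on $e$, and
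\begin{equation}\label{slope}
\mu_{HK}(\cE)=p^{-2e_0}\sum_{j=1}^s\frac{(\deg\cV_j)^2}{\rk\cV_j}\in\mathbb{Q}.
\end{equation}

We now fix a very ample line bundle $\cO(1)$ on $Y$, of degree $d$. By $F^{e*}\cE(m)$ we mean $(F^{e*}\cE)\otimes\cO(m)$, and we call $\cE(m)$ a \emph{twist} of $\cE$.

\begin{Def}
Put $\lambda=\frac{1-g}{d}-\frac12$. For a bundle $\cE$ we set
\begin{equation*}
c(\cE)=\sum_{m<0}h^0(\cE(m))+\sum_{m\geq0}h^1(\cE(m))
\end{equation*}
and, if $\cE\neq0$,
\begin{equation*}
\delta(\cE)=c(\cE)-\frac{(\deg\cE)^2}{2d\rk\cE}-\lambda\deg\cE.
\end{equation*}
\end{Def}

Both sums are finite by Serre vanishing and duality, and $c$ is additive on direct sums.

\begin{Lemma}\label{twist}
For every non-zero bundle $\cE$ we have $\delta(\cE(1))=\delta(\cE)$.
\end{Lemma}

\begin{proof}
Let $r=\rk\cE$. By the definition of $c$ and Riemann-Roch,
\begin{equation*}
c(\cE(1))-c(\cE)=h^0(\cE)-h^1(\cE)=\deg\cE+r(1-g).
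\end{equation*}
Twisting raises the degree by $rd$. So it raises the sum of the two subtracted terms by $\deg\cE+\frac{rd}{2}+\lambda rd$, which is the same number.
\end{proof}

The next lemma is needed only for periodicity.

\begin{Lemma}\label{finite}
On a smooth projective curve $C$ over a finite field $k$ there are, up to isomorphism, only finitely many globally generated bundles of given rank $r$ and degree at most $N$.
\end{Lemma}

\begin{proof}
Such a bundle $\cW$ has $r$ global sections forming a basis at the generic point. They embed $\cW^\vee$ in $\cO_C^r$, with a torsion cokernel of $k$-dimension $\deg\cW\leq N$. Let $D$ be the sum of the finitely many closed points of degree at most $N$. The cokernel is supported on $D$ and has length at most $N$, so $\cO_C(-ND)^r\subseteq\cW^\vee\subseteq\cO_C^r$. Therefore $\cW^\vee$ is determined by a subset of the finite set $H^0(\cO_{ND})^r$.
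\end{proof}

\begin{Lemma}\label{bounded}
If $\cV\neq0$ is strongly semistable, then the sequence $\delta(F^{e*}\cV)$ is bounded. If $K=\overline{\mathbb{F}}_p$, it is eventually periodic.
\end{Lemma}

\begin{proof}
Let $r=\rk\cV$, and let $\cW_e$ be the unique twist of $F^{e*}\cV$ with
\begin{equation*}
2g\leq\mu(\cW_e)<2g+d.
\end{equation*}
By Lemma \ref{twist} we have $\delta(F^{e*}\cV)=\delta(\cW_e)$. As $\cW_e$ is semistable, $H^1(\cW_e(m))=0$ for $m\geq0$ and $H^0(\cW_e(m))=0$ for $m<-2g$. Hence
\begin{equation*}
0\leq c(\cW_e)=\sum_{-2g\leq m<0}h^0(\cW_e(m))\leq2g\,h^0(\cW_e)\leq2gr(g+d+1),
\end{equation*}
the last step by Riemann-Roch. The degree of $\cW_e$ is bounded too, and so $\delta(\cW_e)$ is bounded.

Now let $K=\overline{\mathbb{F}}_p$. Then $Y$, $\cO(1)$ and $\cV$ come by base change from a curve $C$ over a finite field and bundles on it. The absolute Frobenius commutes with the projection $Y\to C$, so every $\cW_e$ comes from a bundle on $C$. For each closed point $P\in Y$ we have $H^1(\cW_e(-P))=0$, because the slope exceeds $2g-2$. Thus $\cW_e$ is globally generated, and by flat base change so is its model on $C$. By Lemma \ref{finite} there are $a<b$ with $\cW_a\cong\cW_b$. But $\cW_{e+1}$ is determined by $\cW_e$, being the twist of $F^*\cW_e$ with slope in $[2g,2g+d)$. So $\cW_{e+b-a}\cong\cW_e$ for all $e\geq a$.
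\end{proof}

\begin{Prop}\label{expansion}
For every bundle $\cE$ and $q=p^e$ we have
\begin{equation*}
c(F^{e*}\cE)=\frac{\mu_{HK}(\cE)}{2d}\,q^2+\lambda q\deg\cE+\gamma_{\cE}(q),
\end{equation*}
where $\gamma_\cE$ is bounded, and eventually periodic in $e$ if $K=\overline{\mathbb{F}}_p$.
\end{Prop}

\begin{proof}
Take a decomposition \eqref{decomposition} and let $e\geq e_0$. By the additivity of $c$ and the definition of $\delta$,
\begin{equation*}
c(F^{e*}\cE)=\sum_{j=1}^s\left(\frac{(p^{e-e_0}\deg\cV_j)^2}{2d\rk\cV_j}+\lambda p^{e-e_0}\deg\cV_j+\delta\big(F^{(e-e_0)*}\cV_j\big)\right).
\end{equation*}
By \eqref{slope} this is the claimed formula, with $\gamma_\cE(q)=\sum_j\delta(F^{(e-e_0)*}\cV_j)$. Lemma \ref{bounded} applies to each term of this sum.
\end{proof}

\section{The generalized Hilbert-Kunz function}

We return to $R$ and $M$ as in the introduction. Since $R$ is normal of dimension two, $Y=\Proj R$ is a smooth projective curve and $R_m=H^0(Y,\cO(m))$ for all $m\in\mathbb{Z}$. As before, $d=\deg\cO(1)=\deg Y$. Choose any graded presentation
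\begin{equation}\label{presentation}
\bigoplus_{i=1}^nR(-a_i)\xrightarrow{\ \psi\ }\bigoplus_{j=1}^{n'}R(-b_j)\longrightarrow M\longrightarrow0.
\end{equation}
Let $\cS$ and $\cQ$ be the kernel and the image of the induced map
\begin{equation*}
\cT:=\bigoplus_{i=1}^n\cO(-a_i)\xrightarrow{\ \widetilde\psi\ }\cP:=\bigoplus_{j=1}^{n'}\cO(-b_j).
\end{equation*}
Being subsheaves of bundles on a smooth curve, they are bundles, and $0\to\cS\to\cT\to\cQ\to0$ is exact.

\begin{Lemma}\label{length}
For every $q=p^e$ we have $gHK(M,q)=c(F^{e*}\cS)-c(F^{e*}\cT)+c(F^{e*}\cQ)$.
\end{Lemma}

\begin{proof}
The module $N=F^{e*}M$ is the cokernel of $\psi^{[q]}\colon\bigoplus R(-qa_i)\to\bigoplus R(-qb_j)$. The associated map of sheaves is $F^{e*}\widetilde\psi$, whose kernel and image are $F^{e*}\cS$ and $F^{e*}\cQ$ because $F$ is flat. Since $R_m=H^0(\cO(m))$, we get
\begin{equation*}
N_m=H^0(F^{e*}\cP(m))/\im H^0(F^{e*}\cT(m))\qquad\text{and}\qquad\widetilde N=F^{e*}\cP/F^{e*}\cQ.
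\end{equation*}
Now $H^0_{R_+}(N)_m$ is the kernel of the natural map $N_m\to H^0(\widetilde N(m))$, so
\begin{equation*}
H^0_{R_+}(N)_m=H^0(F^{e*}\cQ(m))/\im H^0(F^{e*}\cT(m)).
\end{equation*}
By the long exact cohomology sequence, the dimension of this space is
\begin{equation*}
h^i(F^{e*}\cS(m))-h^i(F^{e*}\cT(m))+h^i(F^{e*}\cQ(m))
\end{equation*}
both for $i=0$ and for $i=1$. Take $i=0$ when $m<0$ and $i=1$ when $m\geq0$, and sum over $m$.
\end{proof}

\begin{Theo}[Brenner-Caminata]\label{main}
Let $K$ be an algebraically closed field of characteristic $p>0$, let $R$ be a two-dimensional normal standard graded $K$-domain with $Y=\Proj R$, and let $M$ be a finitely generated graded $R$-module. For any presentation \eqref{presentation}, with bundles $\cS$ and $\cQ$ as above, the multiplicity $e_{gHK}(M)$ exists and is the rational number
\begin{equation*}
e_{gHK}(M)=\frac{1}{2\deg Y}\left(\mu_{HK}(\cS)-(\deg Y)^2\sum_{i=1}^na_i^2+\mu_{HK}(\cQ)\right).
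\end{equation*}
The function $\gamma(q)=gHK(M,q)-e_{gHK}(M)q^2$ is bounded, and it is eventually periodic in $e$ if $K=\overline{\mathbb{F}}_p$.
\end{Theo}

\begin{proof}
Insert Proposition \ref{expansion} into Lemma \ref{length}. The linear terms cancel, since $\deg\cT=\deg\cS+\deg\cQ$. What remains is
\begin{equation*}
gHK(M,q)=\frac{\mu_{HK}(\cS)-\mu_{HK}(\cT)+\mu_{HK}(\cQ)}{2d}\,q^2+\gamma_\cS(q)-\gamma_\cT(q)+\gamma_\cQ(q).
\end{equation*}
The last three functions are bounded, and eventually periodic if $K=\overline{\mathbb{F}}_p$, so the same holds for their alternating sum. Finally, line bundles are strongly semistable, so \eqref{slope} gives $\mu_{HK}(\cT)=d^2\sum_ia_i^2$.
\end{proof}

The proof also computes $\gamma$, as the following example shows.

\begin{Ex}
Let $Y$ be a smooth plane cubic, so that $g=1$, $d=3$ and $\lambda=-\frac12$. A line bundle $\cL$ of degree $0$, $1$ or $2$ has $c(\cL)=1$ if it is trivial, and $c(\cL)=0$ otherwise. By Lemma \ref{twist}, $\delta(\cO(m))=1$ for all $m$, and $\delta(\cL)=\frac13$ for every line bundle of degree prime to $3$.

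The ideal $I$ of a point $P\in Y$ is generated by two linear forms. For $M=R/I$ we obtain $\cT=\cO(-1)^2$, $\cQ=\cO(-P)$ and $\cS=\cO(-2)\otimes\cO(P)$. The last two have degrees $-1$ and $-5$. Thus $e_{gHK}(R/I)=\frac16(25-18+1)=\frac43$, in agreement with \cite[Section 3]{BC18}. If $p\neq3$, then $\gamma(q)=\frac13-2+\frac13$, and so
\begin{equation*}
gHK(R/I,q)=\tfrac43(q^2-1)\qquad\text{for all }q=p^e.
\end{equation*}
\end{Ex}

\end{document}
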